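# A short proof that Carter subgroups are conjugate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vdovin's theorem that any two nilpotent self-normalizing subgroups of a finite group are conjugate. It uses the classification of finite simple groups, textbook facts on finite and algebraic groups, and the Atlas for the sporadic groups and the Tits group. The only earlier result on Carter subgroups that it uses is Carter's theorem for solvable groups.

## 1. Introduction

A *Carter subgroup* of a finite group is a nilpotent self-normalizing subgroup.

**Theorem A (Vdovin).** *Any two Carter subgroups of a finite group are conjugate.*

**Previous work.** Carter [Ca] proved this for solvable groups. Dalla Volta, Lucchini and Tamburini [DLT] reduced the general case to almost simple groups, and Vdovin [V1] refined the reduction. Symmetric and classical groups were studied by Di Martino, Tamburini, Vavilov and Zalesskii, and many almost simple groups were settled in [TV] and [PTV]. Vdovin completed the proof in [V2]. His comprehensive account [V3], which also classifies the Carter subgroups of almost simple groups, takes about fifty pages. It remains the standard reference (see [AGKS]), and I know of no shorter proof.

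**What is new.** The contribution of this paper is a simpler proof. Two arguments replace most of the case analysis for groups of Lie type in characteristic $p$.

* A fixed point in the Weyl group shows that a Carter subgroup meets the socle in a group of order divisible by $2$ or $p$ (Proposition 4). This settles characteristic $2$ at once, for all types and all automorphisms.
* A simple condition on how automorphisms act on a maximal torus is inherited by involution centralizers. This gives a single induction showing that a Carter subgroup has odd index (Proposition 6). It does not distinguish between diagonal, field and graph automorphisms, except that triality gets a short separate argument.

Several inputs of [V2] are no longer needed: the results of [TV] and [PTV], theorems on reality and centralizers of unipotent elements, the classifications of maximal tori and of Sylow $2$-normalizers, and computer calculations.

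I keep the following ideas from earlier work, and reprove them in the form needed. Section 2 follows [DLT] and [V1], and Lemma 1(b) is from [TV]. From [V2] come the use of the Borel–Tits theorem, the descent to a regular element, the passage to a $2$-central involution, and the action of $2$-elements of a torus on root subgroups.

Call $H\le G$ *weakly abnormal* if every subgroup of $G$ containing $H$ is self-normalizing. We deduce Theorem A from the following statement, which has no minimality hypothesis.

**Theorem B.** *Let $S$ be a finite simple group of Lie type in characteristic $p$, other than the Tits group. Let $H\le\operatorname{Aut}(S)$ be nilpotent and weakly abnormal in $G=HS$.*

1. *If $p=2$, then $H$ normalizes a Sylow $2$-subgroup of $S$.*
2. *If $p$ is odd and $G$ involves triality, then $H$ centralizes an involution in a class of $S$ that does not depend on $H$.*
3. *If $S$ is $\mathrm{PSL}_2(3^f)$ or ${}^2G_2(3^f)$, with $f$ and $|G:S|$ odd, then $H$ normalizes a Sylow $3$-subgroup of $S$.*
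4. *In all other cases, $p\nmid|H\cap S|$ and $H$ contains a Sylow $2$-subgroup of $G$.*

Here $G$ *involves triality* if $S={}^3D_4(q)$, or if $S=D_4(q)$ and $G$ induces a diagram symmetry of order $3$. Once Theorem A is proved, the Frattini argument shows that every Carter subgroup is weakly abnormal, so Theorem B also locates the Carter subgroups.

For a finite nilpotent group we write $H=H_2\times H_{2'}$, where $H_2$ is the Sylow $2$-subgroup. A group with trivial centre is identified with its group of inner automorphisms.

## 2. Reduction to Theorem B

**Lemma 1.** *Let $H$ be weakly abnormal in a finite group $G$.*

(a) *If $H\le M\le G$ and $N\trianglelefteq M$, then $HN/N$ is weakly abnormal in $M/N$.*

(b) *No $z\in Z(H)$ is conjugate in $G$ to a power $z^k\ne z$.*

(c) *Let $B\trianglelefteq A\le G$, with $A$ and $B$ normalized by $H$. Every $H$-fixed coset in $A/B$ contains an element of $H$. If $A/B$ is a $2$-group on which $H$ induces a $2$-group, then $A=(H\cap A)B$.*

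*Proof.* Part (a) is immediate. If $z^g=z^k$, then $g$ normalizes $C_G(z)\ge H$, so $g\in C_G(z)$. This is (b). If $H$ fixes $aB$, then $a$ normalizes $HB$, so $a\in HB$. For the last assertion, apply this to the factors of an $H$-invariant series from $B$ to $A$ on whose factors $H$ acts trivially. ∎

Write $\operatorname{Aut}_H(L)$ for the group of automorphisms of $L$ induced by $N_H(L)$.

**Lemma 2.** *Let $H$ be weakly abnormal in a finite group $HN$, where $N=S_1\times\dots\times S_k$, the $S_i$ have trivial centre, and $H$ permutes them. Then $H_1=\operatorname{Aut}_H(S_1)$ is weakly abnormal in $H_1S_1$.*

*Proof.* Let $H_1\le M\le H_1S_1$. Put $B_1=M\cap S_1$ and $A_1=N_{S_1}(M)$. The normalizer of $M$ is $H_1A_1$, and $[A_1,H_1]\le B_1$.

Let $R$ be a right transversal of $N_H(S_1)$ in $H$ containing $1$. The direct products $A=\prod_{r\in R}A_1^r$ and $B=\prod_{r\in R}B_1^r$ are $H$-invariant. For $a\in A_1$, the coset $(\prod_r a^r)B$ is $H$-fixed, so it contains an element of $H$. That element induces on $S_1$ an element of $aB_1\cap H_1$. Hence $a\in M$. ∎

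**Proposition 3.** *Theorem B implies Theorem A.*

*Proof.* Let $G$ be a counterexample of least order, with nonconjugate Carter subgroups $H$ and $K$. By minimality,

$$\text{no proper subgroup of }G\text{ contains both a conjugate of }H\text{ and a conjugate of }K.\tag{$*$}$$

If $H\le M<G$, then the Carter subgroups of $M$ are conjugate, so the Frattini argument gives $N_G(M)\le MN_G(H)=M$. Thus $H$, and likewise $K$, is weakly abnormal.

Let $N$ be a minimal normal subgroup of $G$. By Lemma 1(a), $HN/N$ and $KN/N$ are Carter subgroups of $G/N$, so they are conjugate. Now $(*)$ gives $G=HN=KN$. By Carter's theorem $G$ is not solvable, so $N=S_1\times\dots\times S_k$ with the $S_i$ nonabelian simple. Put
$$G_i=\operatorname{Aut}_G(S_i)=\operatorname{Aut}_H(S_i)S_i=\operatorname{Aut}_K(S_i)S_i.$$

Suppose that $|G_1|<|G|$. The group $G$ acts on the set $\Omega$ of tuples $(L_1,\dots,L_k)$ in which $L_i$ is a Carter subgroup of $G_i$. By Lemma 2, the tuple $(\operatorname{Aut}_H(S_i))_i$ lies in $\Omega$, and it is fixed by $H$. Similarly $K$ fixes a point. By minimality the Carter subgroups of $G_i$ are conjugate, hence conjugate under $S_i$. So $N$ is transitive on $\Omega$. Also $|\Omega|>1$, since a proper self-normalizing subgroup is not normal. A point stabilizer now contradicts $(*)$.

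Hence $G\cong G_1$, so $S=N$ is simple and $G\le\operatorname{Aut}(S)$. If Theorem B applies to $S$, then the case that occurs depends only on $G$. So $H$ and a conjugate of $K$ normalize the same nontrivial Sylow subgroup of $S$, or centralize the same involution of $S$. This contradicts $(*)$.

By the classification, $S$ is therefore alternating, sporadic or the Tits group. Then $\operatorname{Out}(S)$ is a $2$-group, and every $z\in S$ of odd prime order is conjugate in $S$ to a power $z^k\neq z$. For the sporadic groups and the Tits group, both facts are read from the Atlas [At]. In $\mathrm{Alt}_n$, choose $g\in\mathrm{Sym}_n$ with $z^g=z^2$. If $z$ has order greater than $3$, use $g^2$. If $z$ has order $3$, then it has two fixed points or two $3$-cycles, so it commutes with an odd permutation and $g$ can be chosen even.

Every nontrivial Sylow subgroup of $H\cap S$ meets $Z(H)$ nontrivially. By Lemma 1(b), $H\cap S$ is thus a $2$-group, and so is $H$. Being self-normalizing, $H$ is a Sylow $2$-subgroup of $G$. The same holds for $K$, a contradiction. ∎

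## 3. Standard facts on algebraic groups

Let $X$ be a simple algebraic group of adjoint type over $\overline{\mathbb F}_p$, with simply connected cover $\widetilde X$. Both are acted on by
$$\mathcal A=X\rtimes(\Gamma\times\langle\varphi\rangle).$$
Here $\Gamma\le\mathrm{Sym}_3$ is the group of graph automorphisms, and $\varphi$ is the standard $p$-Frobenius map. For $B_2$ and $F_4$ with $p=2$, and for $G_2$ with $p=3$, we have $\Gamma=1$ and take $\varphi$ to be the exceptional square root of that map. Elements of $\mathcal A$ act as abstract automorphisms and Zariski homeomorphisms. Those with positive $\varphi$-exponent are the Steinberg endomorphisms.

Fix a Steinberg endomorphism $\sigma$, write $X^\sigma$ for its fixed points, and put $S=O^{p'}(X^\sigma)$. In Sections 3–5 we allow the few small cases in which $S$ is not simple. We use the following facts.

**(F1)** [GLS, §§2.2, 2.5] The group $S$ is the image of $\widetilde X^\sigma$, and $Z(S)=1$. We have $X^\sigma=ST^\sigma$ for every $\sigma$-stable maximal torus $T$. Restriction to $S$ gives $C_{\mathcal A}(\sigma)/\langle\sigma\rangle\cong\operatorname{Aut}(S)$.

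**(F2)** (Lang–Steinberg; [MT, Ch. 21]) A closed connected $\sigma$-stable subgroup has a $\sigma$-stable maximal torus inside a $\sigma$-stable Borel subgroup, and each of its $\sigma$-stable cosets contains a $\sigma$-fixed element. Two elements of $\widetilde X^\sigma$ that are conjugate in $\widetilde X$ and have connected centralizers are conjugate in $\widetilde X^\sigma$.

**(F3)** [MT, Ch. 14, in particular Proposition 14.20] Let $s$ be a semisimple element of a connected semisimple group $L$. Then $C_L(s)^\circ$ is reductive of maximal rank. The group $C_L(s)/C_L(s)^\circ$ embeds in the centre of the simply connected cover of $L$, and its exponent divides the order of $s$. It is trivial if $L$ is simply connected.

**(F4)** (Borel–Tits; [Hu, §§30.3–30.4]) A nontrivial finite $p$-subgroup $V$ of a connected reductive group lies in the unipotent radical of a proper parabolic subgroup constructed canonically from $V$, by repeatedly taking normalizers and unipotent radicals.

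**Standing notation.** From now on, $H\le\operatorname{Aut}(S)$ is nilpotent and weakly abnormal in $G=HS$. Let $\widehat H$ be its preimage in $C_{\mathcal A}(\sigma)$. This is a central extension of $H$, so it is nilpotent. A subgroup of $X$ is *invariant* if it is closed and normalized by $\widehat H$.

For a closed connected $Y\le X$, let $\operatorname{Sol}(Y)$ be the preimage in $Y$ of the centre of $Y/R_u(Y)$, and put $\overline Y=Y/\operatorname{Sol}(Y)$. This is a semisimple group with trivial centre.

## 4. Elements of order $2$ or $p$

**Proposition 4.** *If $Y\le X$ is invariant, connected and nonsolvable, then the image of $H\cap S\cap Y$ in $\overline Y$ has order divisible by $2$ or $p$.*

*Proof.* We use induction on $\dim X$.

Suppose first that $Y\ne X$. The group $N=O^{p'}(\overline Y^\sigma)$ is a direct product $S_1\times\dots\times S_k$, with one factor for each $\sigma$-orbit of simple factors of $\overline Y$. Each $S_i$ arises as in Section 3 from a simple algebraic group of dimension less than $\dim X$.

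A $p$-element of $\overline Y^\sigma$ lifts uniquely to a $p$-element of $Y/R_u(Y)$, and then by (F2) to a $p$-element of $Y^\sigma$. So $N$ lies in the image of $Y\cap S$, and is an $H$-invariant section of $S$.

By Lemmas 1(a) and 2, induction applies to $H_1=\operatorname{Aut}_H(S_1)$. Thus $|H_1\cap S_1|$ is divisible by $2$ or $p$. Being nilpotent, $H_1$ centralizes an element of $S_1$ of order $2$ or $p$. The product of its distinct $H$-conjugates is an $H$-fixed element of $N$ of the same order. Lemma 1(c) finishes this case.

Now let $Y=X$, and suppose that $|H\cap S|$ is prime to $2p$. By the case just proved, every proper connected invariant subgroup of $X$ is solvable.

*Step 1: $\widehat H$ fixes a nontrivial element of $X$.*

If $\widehat H\cap X\ne1$, take an element of $Z(\widehat H)\cap X$. Otherwise $\widehat H$ embeds in $\Gamma\times\langle\varphi\rangle$. The kernel of its projection to $\langle\varphi\rangle$ is a nilpotent subgroup of $\mathrm{Sym}_3$. So $\widehat H=\langle\gamma,F\rangle$, where $\gamma$ is central of order at most $3$ and $F$ is a Steinberg endomorphism.

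The finite group $X^F$ is nontrivial. If $\gamma\ne1$, then $X$ has type $A$, $D$ or $E$, and $|X^F|$ is divisible by $6$. Counting orbits shows that $\gamma$ fixes a nontrivial element of $X^F$.

*Step 2: if $\widehat H$ fixes $1\ne x\in X$, then $T=C_X(x)^\circ$ is a maximal torus and $H\cap S\not\le T$.*

The $p$-part of $x$ lies in $S$ and centralizes $H$. It therefore lies in $H\cap S$ and is trivial. So $x$ is semisimple, and $T$ is a proper invariant reductive subgroup of maximal rank. Being solvable, it is a maximal torus.

We claim that $\widehat H$ fixes a nontrivial element of $W=N_X(T)/T$. If $-1\in W$, take $-1$. Otherwise $X$ has type $A_n$ ($n\ge2$), $D_{2n+1}$ or $E_6$, and the automorphism group of its root system is $\{\pm1\}\times W$. Every element of $\widehat H$ then acts on $T$ as $\pm p^aw$ with $a\in\mathbb Z$ and $w\in W$. So $\widehat H$ acts on $W$ through a nilpotent subgroup of $\operatorname{Inn}(W)\cong W$. Such a subgroup has nontrivial centralizer in $W$, which proves the claim.

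By (F2) and (F1), the fixed element is represented in $S\cap N_X(T)$. By Lemma 1(c), it is represented in $H\cap S$.

*Step 3: a contradiction.*

By Steps 1 and 2, $H\cap S\ne1$. Choose $z\in Z(H)\cap S$ of prime order $r$, so that $r\ne2,p$. By Step 2, $C_X(z)^\circ$ is a maximal torus and $C_X(z)$ is disconnected. By (F3), $r$ divides $|Z(\widetilde X)|$. Hence either $X$ has type $A_{n-1}$ with $r\mid n$, or $X$ has type $E_6$ with $r=3$.

No root is trivial on $z$. So if roots $e_i-e_j$ form a subsystem of type $A_{m-1}$, the values $(e_i-e_1)(z)$ for $1\le i\le m$ are distinct $r$-th roots of unity, and $m\le r$. This excludes $E_6$, which contains $A_5$, and forces $\widetilde X=\mathrm{SL}_r$.

Let $\tilde z\in\widetilde X^\sigma$ be a preimage of $z$. Its eigenvalues are the numbers $\lambda\zeta$, for some fixed $\lambda$ and all $\zeta$ with $\zeta^r=1$. As $r$ is odd, $1=\det\tilde z=\lambda^r$. So the eigenvalues are exactly the $r$-th roots of unity, and $\tilde z$ is conjugate to $\tilde z^{-1}$ in $\widetilde X$. By (F3) and (F2), they are conjugate in $\widetilde X^\sigma$. Thus $z$ is conjugate to $z^{-1}$ in $S$, contrary to Lemma 1(b). ∎

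Consider the following condition on a connected invariant subgroup $Y$:

**(U)** Every $p$-element of $H\cap S\cap Y$ lies in $R_u(Y)$.

Fix a minimal invariant parabolic subgroup $P$ of $X$, allowing $P=X$. Since $N_X(P)=P$, we have $H\cap S\le P$.

**Corollary 5.** *$P$ satisfies* (U). *If $P$ is not a Borel subgroup, then $p$ is odd and $|H\cap S|$ is even.*

*Proof.* The Sylow $p$-subgroup of $H\cap S$ is invariant. If its image in $P/R_u(P)$ were nontrivial, (F4) would give a smaller invariant parabolic subgroup. This proves (U). So the image of $H\cap S$ in $\overline P$ has order prime to $p$, and Proposition 4 gives the rest. ∎

## 5. Odd index

Let $Y$ be a connected invariant subgroup containing a maximal torus of $X$. Say that $h\in\widehat H$ is *split on $Y$* if some element of $hY$ normalizes a maximal torus of $Y$ and acts on it as an integer power of the automorphism $t\mapsto t^p$. Since the maximal tori of $Y$ are conjugate, any one of them may be used. Our second condition on $Y$ is:

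**(S)** Every $h\in\widehat H$ has a power $h^{2^k}$ that is split on $Y$.

**Proposition 6.** *Let $p$ be odd. Let $Y$ be a connected invariant subgroup that contains a maximal torus of $X$ and satisfies* (U) *and* (S). *Then $H$ contains a Sylow $2$-subgroup of $Y\cap S$.*

*Proof.* We use induction on $\dim Y$.

If $Y$ is solvable, then $Y/R_u(Y)$ is a torus. A split element acts as a power map on the abelian group $(Y\cap S)/(R_u(Y)\cap S)$. Power automorphisms of an abelian $2$-group have $2$-power order. So by (S), $H$ induces a $2$-group on the Sylow $2$-subgroup of this quotient. Since $|R_u(Y)\cap S|$ is odd, Lemma 1(c) gives the result.

Now let $Y$ be nonsolvable. For an involution $z\in\overline Y$, let $C_z$ be the preimage in $Y$ of $C_{\overline Y}(z)$.

*Claim. If $\widehat H$ fixes $z$, then $H$ contains a Sylow $2$-subgroup of $C_z\cap S$.*

Put $C=C_z$, a proper invariant subgroup of $Y$. Let $T$ be a maximal torus of $Y$ whose image contains $z$. Then $\operatorname{Sol}(Y)\le R_u(Y)T\le C^\circ$. By (F3), $C/C^\circ$ is an elementary abelian $2$-group. Since $R_u(Y)\le R_u(C^\circ)$, the group $C^\circ$ satisfies (U).

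Let $h\in\widehat H$ be split on $Y$, and choose $y\in Y$ such that $hy$ acts on $T$ as a power of $t\mapsto t^p$. As $p$ is odd, $hy$ fixes $z$. So does $h$, and hence $y\in C$.

The action of $hy$ on $T$ commutes with that of $N_C(T)/T$, which is faithful. So $hy$ centralizes $N_C(T)/T$. Since $C=C^\circ N_C(T)$, it centralizes $C/C^\circ$. This group is abelian and $y\in C$, so $h$ centralizes it too. Consequently $y^hy\in y^2C^\circ=C^\circ$, and
$$(hy)^2=h^2\,y^hy\in h^2C^\circ .$$
Thus $h^2$ is split on $C^\circ$.

We have shown that $C^\circ$ satisfies (S), and that $\widehat H$ induces a $2$-group on $C/C^\circ$. By induction, $H$ contains a Sylow $2$-subgroup of $C^\circ\cap S$. By Lemma 1(c), $C\cap S=(H\cap C\cap S)(C^\circ\cap S)$. The claim follows.

Put $D=H_2\cap S\cap Y$. By Proposition 4 and (U), its image $\overline D$ in $\overline Y$ is nontrivial. Since $H_{2'}$ centralizes $D$, every $H_2$-fixed involution of $\overline D$ is fixed by $\widehat H$. Let $z$ be such an involution.

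Let $R\ge H_2$ be a Sylow $2$-subgroup of $H(Y\cap S)$. Then $Q=R\cap Y\cap S$ is a Sylow $2$-subgroup of $Y\cap S$ containing $D$. Choose $x\in Q$ whose image $t\in\overline Y$ is an involution fixed by $R$. Then $t$ commutes with $z$, so $x\in Q\cap C_z$.

By the claim, $D\cap C_z$ is a Sylow $2$-subgroup of $C_z\cap S$, so $Q\cap C_z=D\cap C_z$. Hence $t\in\overline D$, and $\widehat H$ fixes $t$. Since $Q\le C_t$, the claim applied to $t$ completes the proof. ∎

## 6. Proof of Theorem B

Now $S$ is simple. If $P$ is a Borel subgroup, then $H$ normalizes the Sylow $p$-subgroup $R_u(P)^\sigma$ of $S$. So Corollary 5 proves part 1. From now on $p$ is odd.

### 6.1. Triality

Suppose that $X$ has type $D_4$ and that some $h\in\widehat H$ has image of order $3$ in $\Gamma$. This is the same as saying that $G$ involves triality.

First, $|H\cap S|$ is even. By Corollary 5 we may assume for this that $P$ is a Borel subgroup. Take a $\sigma$-stable maximal torus of $P$, and let $\alpha$ be the simple root at the central node. Then $\alpha^\vee(-1)$ is an involution of $P\cap S$ that $H$ fixes modulo $R_u(P)\cap S$, so Lemma 1(c) applies.

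Choose an involution $z\in Z(H)\cap S$. The element $h$ fixes no nontrivial element of the four-group $Z(\widetilde X)$. Hence $z$ has a unique $h$-fixed preimage $\tilde z\in\widetilde X$, and $\tilde z^2=1$. Since $\sigma$ commutes with $h$, uniqueness gives $\tilde z\in\widetilde X^\sigma$.

In a maximal torus of $\widetilde X$, the $16$ solutions of $t^2=1$ are the $4$ central elements and the $12$ elements $\beta^\vee(-1)$ with $\beta$ a positive root. The Weyl group is transitive on the latter. So by (F3) and (F2), the noncentral involutions of $\widetilde X^\sigma$ form one conjugacy class. Its image in $S$ contains $z$, which proves part 2.

### 6.2. Two families in characteristic 3

From now on $G$ does not involve triality. Then every invariant parabolic subgroup $Y$ satisfies (S). Indeed, for $h\in\widehat H$, some $g\in hY$ normalizes a Borel subgroup of $Y$ and a maximal torus in it. On that torus $g$ acts as $\gamma\varphi^a$ with $\gamma\in\Gamma$ and $\gamma^2=1$. So $g^2$ acts as $\varphi^{2a}$, and $h^2$ is split on $Y$. By Corollary 5 and Proposition 6,

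$$Q:=H_2\cap S\ \text{ is a Sylow $2$-subgroup of }P\cap S.\tag{1}$$

**Ree groups.** Let $S={}^2G_2(3^f)$. Here $|\operatorname{Out}(S)|$ is odd and the Sylow $2$-subgroups are abelian. So $H\le C_G(Q)$, and weak abnormality gives $N_G(Q)=C_G(Q)$. By Burnside's transfer theorem, $Q$ is not a Sylow $2$-subgroup of $S$. By (1), $P\ne X$. Every proper $\sigma$-stable parabolic subgroup is a Borel subgroup, so part 3 holds for $S$.

**Symplectic groups.** Suppose that

$$S=\mathrm{PSp}_{2n}(q),\quad n\ge1,\quad q=3^f,\quad f\text{ and }|G:S|\text{ are odd}.\tag{2}$$

We show that $n=1$ and that $P$ is a Borel subgroup. This will complete part 3. Note that $q\equiv3\pmod 8$.

Let $\widetilde Q$ be the preimage of $Q=H_2$ in $\mathrm{Sp}_{2n}(q)$. The group $H_{2'}$ centralizes $Q$ and $\{\pm1\}$, so it centralizes $\widetilde Q$. Hence $H\le QC_G(\widetilde Q)\trianglelefteq N_G(Q)$. By weak abnormality the last two groups are equal. Therefore

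$$\text{every element of }\mathrm{Sp}_{2n}(q)\text{ normalizing }\widetilde Q\text{ induces an inner automorphism of }\widetilde Q.\tag{3}$$

By (1), $\widetilde Q$ is the product of Sylow $2$-subgroups of the factors of a Levi subgroup
$$\mathrm{GL}_{m_1}(q)\times\dots\times\mathrm{GL}_{m_s}(q)\times\mathrm{Sp}_{2m}(q)$$
corresponding to $P$.

Suppose that $m\ge1$. A Sylow $2$-subgroup of $\mathrm{Sp}_{2m}(q)$ has order $8^m(m!)_2$. Up to conjugacy it is therefore $Q_8\wr R\le\mathrm{SL}_2(3)\wr\mathrm{Sym}_m$, where $R$ is a Sylow $2$-subgroup of $\mathrm{Sym}_m$. If $d\in\mathrm{SL}_2(3)$ has order $3$, then $(d,\dots,d)$ induces on it an automorphism of order $3$, contrary to (3).

Suppose that $m_i\ge2$. An element of the corresponding subgroup $\mathrm{Sp}_{2m_i}(q)$ induces the inverse transpose on $\mathrm{GL}_{m_i}(q)$ and centralizes the other factors. After multiplication by an element of $\mathrm{GL}_{m_i}(q)$, it normalizes $\widetilde Q$. By (3), every $2$-element of $\mathrm{GL}_{m_i}(q)$ then has the same eigenvalues as its inverse. This fails for an element with eigenvalues $\lambda,\lambda^q=\lambda^3,1,\dots,1$, where $\lambda\in\mathbb F_{q^2}$ has order $8$.

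So $P$ is a Borel subgroup and $\widetilde Q=\{\pm1\}^n$. This abelian group is normalized by the coordinate permutations, so (3) forces $n=1$.

### 6.3. All remaining groups

Assume that we are in the situation of part 4. By 6.2, (2) does not hold. It suffices to show that $p\nmid|H\cap S|$. For then $X$ satisfies (U) and (S), and Proposition 6 shows that $|G:H|=|S:H\cap S|$ is odd.

Suppose instead that $u\in Z(H)\cap S$ has order $p$. Choose a $\sigma$-stable maximal torus and Borel subgroup $T\le B\le P$. Let $E$ be the Sylow $2$-subgroup of $T\cap S$. By (1), after conjugating $(T,B)$ in $P\cap S$ we may assume that $E\le H$. By (U), $u\in R_u(P)\le R_u(B)$. Fix an order of the positive roots and write, uniquely,
$$u=\prod_{\alpha>0}x_\alpha(c_\alpha).$$
Since $E$ centralizes $u$, we have $c_\alpha=0$ whenever $\alpha(E)\ne1$.

*We claim that $\alpha(E)\ne1$ unless $X$ has type $C_n$ and $\alpha$ is long.* Here $A_1=C_1$, whose roots count as long, and $B_2=C_2$.

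Any other root $\alpha$ lies in a subsystem of type $A_2$ or is a short root in one of type $B_2$. So it pairs to $1$ with some coroot. Hence $a=\langle\alpha,\beta^\vee\rangle$ is odd for some simple root $\beta$. On the simple coroots, $\sigma$ acts by $\beta^\vee(\lambda)\mapsto\beta'^{\vee}(\lambda^q)$, where $q$ is a power of $p$ and $\beta\mapsto\beta'$ is a diagram symmetry of order at most $2$.

If $\beta'=\beta$, then $\beta^\vee(-1)\in E$, and $\alpha$ takes the value $-1$ on it.

If $\beta'\neq\beta$, then the root system is simply laced, so $a=\pm1$ and $b=\langle\alpha,\beta'^\vee\rangle\in\{0,\pm1,\pm2\}$. Let $\lambda$ generate the Sylow $2$-subgroup of $\mathbb F_{q^2}^\times$. The element $t=\beta^\vee(\lambda)\beta'^\vee(\lambda^q)$ comes from $\widetilde X^\sigma$, so $t\in E$. We have $\alpha(t)=\lambda^{a+bq}$. The exponent is odd or equal to $\pm(q\pm1)$, so it is not divisible by the $2$-part of $q^2-1$. This proves the claim.

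As $u\ne1$, it follows that $S=\mathrm{PSp}_{2n}(q)$, with $q=p^f$. In a suitable symplectic basis, $u$ is represented by
$$\begin{pmatrix}I&\Delta\\0&I\end{pmatrix}$$
with $\Delta$ diagonal. The matrix $\operatorname{diag}(2^{-1}I,2I)$ conjugates $u$ to $u^4$, so $p=3$ by Lemma 1(b).

The similitude $\operatorname{diag}(-I,I)$ induces an automorphism $\delta$ of $S$ that inverts $u$, so $\delta\notin G$ by Lemma 1(b). In particular $\delta$ is not inner. So $-1$ is not a square in $\mathbb F_q$, and $f$ is odd. Now $\operatorname{Out}(S)$ is cyclic of order $2f$, and its only involution is the image of $\delta$. Hence $|G:S|$ is odd. Thus (2) holds, a contradiction.

This proves Theorem B, and with it Theorem A. ∎

**Remark.** In [V2] the theorem is stated for *$K$-groups*, whose nonabelian composition factors are known simple groups, so that the statement does not depend on the classification. The proof above gives this form too. Take a minimal counterexample among $K$-groups, and restrict both $(*)$ and the definition of weak abnormality to subgroups that are $K$-groups. Parts (a), (b) and (c) of Lemma 1 then hold when $N$, $C_G(z)$ and $B$, respectively, are $K$-groups, and Lemma 2 holds with the same proof. This covers every application. Indeed, the nonabelian composition factors of the subgroups concerned occur in $G$, or in $Y^\sigma$ for a closed $\sigma$-stable $Y\le X$, or in the centralizer of an element of prime order in an alternating, sporadic or Tits group. All of these are known simple groups.
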